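# Exact Edge Solitons Circulating around a Finite Mechanical Topological Insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite 2D topological lattice of Duffing pendula carries bright and dark edge solitons that go round its boundary forever, through corners and defects, with no loss. Every nondegenerate traveling wave of the periodic 1D nonlinear Schrödinger equation is followed for all time by an exact periodic orbit of the lattice. For a sample of perimeter $P$, this holds for all pendulum frequencies outside a set of measure $O(P^{-1/2}\log^2P)$. At every pendulum frequency the soliton survives for at least a constant times $P^{3/2}$ laps.

---

A 2D topological insulator (TI) has a gap in its bulk spectrum, and waves with frequencies in that gap can travel only along the boundary. Süsstrunk and Huber built such a medium from pendula and springs [1]. For linear edge waves, the ability to turn corners is now a theorem in several models [2–4]. In particular, Drouot has shown that a bent Dirac interface transmits them with a pure phase shift [4].

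Nonlinearity can balance the dispersion of an edge wave and produce an edge soliton, as was first found in photonic lattices [5,6]. For the pendulum lattice, Snee and Ma [7] formally derived a nonlinear Schrödinger (NLS) equation on a straight edge. They postulated that its periodic version describes a finite sample with an irregular boundary. Their simulated bright soliton retained about 93% of its amplitude after twelve laps, and they cautioned that accumulated errors might eventually destroy it. They have since treated vector solitons by the same methods [8]. Radiative loss is a known problem in other conservative TI lattices [9]. A recent model designed to reduce it has not yielded an exact traveling soliton [10], although sustained circulation is seen numerically in pumped systems [11].

The rigorous theory of envelope solitons does not decide whether this loss is unavoidable. The NLS approximation for packets of amplitude $\epsilon$ on a straight optical interface is justified for times of order $\epsilon^{-2}$ [12]. Moving pulses with small tails have been constructed in 1D media [13–15], using a translation symmetry that a sample with corners lacks. A 2D sample also has bulk modes, far more numerous than its edge modes, with which a circulating pulse can resonate.

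In this Letter we show that the loss can be avoided altogether. We construct exact time-periodic solutions of the lattice of Ref. [7] that stay close to a circulating NLS soliton for all time. This proves the postulate of Ref. [7] for nondegenerate traveling waves. To our knowledge it is the first existence proof for solitons circulating around a finite TI.

Each site $z=(r,s)\in\mathbb Z^2$ carries two pendula $x,y$. We put $\psi=x+iy$ and scale time and amplitude so that the spring constant $f$ and the Duffing coefficient become 1. The six equations of motion in Ref. [7] then read

$$\ddot\psi+(\kappa+H)\psi=\tfrac14\left(3|\psi|^2\psi+\bar\psi^3\right),\tag{1}$$

$$(H\psi)_{r,s}=-\psi_{r,s+1}-\psi_{r,s-1}-e^{-2\pi is/3}\psi_{r+1,s}-e^{2\pi is/3}\psi_{r-1,s}.$$

The only parameter is $\kappa=3+\sqrt3+\omega_0^2/f$, where $\omega_0$ is the pendulum frequency. Outside the sample, $\psi=0$.

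We allow the following samples. Take a simple closed polygon of perimeter $P$, with sides parallel to the axes and vertices in $(\mathbb Z+\frac12)^2$. Mark all its vertices and, if desired, further points of $(\mathbb Z+\frac12)^2$ on its sides. The segments between marked points must have length at least $\ell=\log^2P$, and nonadjacent segments must be at least $\ell$ apart. An *$R$-sample* consists of the sites inside the polygon, with arbitrary sites added or removed within distance $R$ of the marked points. Examples are notched rectangles, staircases and Cantor-like profiles. The number of corners and defects may be of order $P/\log^2P$.

The bulk spectrum of $H$ has a lower gap $(-2,1-\sqrt3)$. In this gap the half-plane $r\ge1$ has one edge branch,

$$W=e^{2\pi irs/3}e^{iks}w_r,\qquad E(k)=\cos k-\sqrt{1+3\sin^2k},\tag{2}$$

with $-\pi/2<k<0$, $E'(k)>0$ and $\|w\|_2=1$. Its frequency is $\alpha(k)=\sqrt{\kappa+E(k)}$.

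We fix a carrier $k_0$ with $E_*=E(k_0)$ in the gap, and write $\alpha_0,\alpha_0',\alpha_0''$ for the values at $k_0$. Extending the two segments at a marked point to infinity gives an infinite lattice, which we call a *junction*. We call $k_0$ *regular* if $E_*$ is not an $\ell^2$ eigenvalue of $H$ on any junction. This excludes only countably many carriers.

On a sample, let $E_0$ be the eigenvalue of $H$ nearest to $E_*$, with eigenvector $\phi$ normalized by $\|\phi\|_2^2=P$. Away from marked points, $|\phi|$ is close to $|w_r|$ at depth $r$. Set

$$\epsilon=2\pi/P,\qquad \theta(z)=\epsilon S(z),$$

where $S(z)$ is the clockwise arclength of the point of the polygon nearest to $z$. For $\psi\approx\epsilon U\phi e^{-it\sqrt{\kappa+E_0}}$, the expected envelope equation in the co-moving frame, with slow time $\tilde t=\epsilon^2t$, is

$$2i\alpha_0U_{\tilde t}+DU_{\theta\theta}+g|U|^2U=0,\qquad D=\alpha_0\alpha_0'',\quad g=\tfrac34\|w\|_4^4.\tag{3}$$

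Its traveling waves have profiles $\Lambda V$, where $\Lambda=\sqrt{|D|/g}$ and $V$ is a $2\pi$-periodic solution of

$$-V''-i\tilde cV'+\tilde\mu V=\operatorname{sgn}(D)\,|V|^2V,\qquad \tilde c,\tilde\mu\in\mathbb R.\tag{4}$$

We call $V$ *nondegenerate* if the real-linear linearization of Eq. (4) has a two-dimensional periodic kernel, spanned by $iV$ and $V'$.

**Theorem.** *Fix $R$, a regular carrier $k_0$, and a compact interval $\mathcal K\subset[3+\sqrt3,\infty)$ of values of $\kappa$ on which $D\neq0$. Fix a nondegenerate solution $V$ of Eq. (4) and $\delta>0$. There are $P_0,C,\gamma>0$ such that the following holds on every $R$-sample with $P\ge P_0$.*

*(i) For all $\kappa\in\mathcal K$ outside a set of measure at most $CP^{-1/2}\log^2P$, Eq. (1) has a time-periodic solution*

$$\psi(t)=\epsilon\Lambda V(\theta-\nu t)\,\phi\,e^{-i\omega t}+h(t),\qquad \|h(t)\|_\infty+\epsilon^{1/2}\|h(t)\|_2\le\delta\epsilon\tag{5}$$

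*for all $t\in\mathbb R$. Here $\omega^2=\kappa+E_0-\epsilon^2D\tilde\mu+O(\epsilon^3)$ and $\nu=\epsilon(\alpha_0'+o(1))$.*

*(ii) For every $\kappa\in\mathcal K$, Eq. (1) has a solution that satisfies Eq. (5) for $|t|\le\gamma P^{5/2}$.*

The leading term of Eq. (5) has size $\epsilon$ in $\ell^\infty$ and $\epsilon^{1/2}$ in $\ell^2$. The relative error is therefore $O(\delta)$ both at each site and summed over the whole sample. A lap takes a time of order $P$, so the interval in (ii) contains of order $P^{3/2}$ laps and exceeds the NLS time scale by a factor $\sqrt P$.

The exceptional set in (i) depends on the sample, but a typical $\kappa$ rarely lies in it. Take samples with perimeters $P_n\ge n$ and exceptional sets $B_n$. Then $\sum_n|B_n|/n<\infty$, so $\sum_n1_{B_n}(\kappa)/n<\infty$ for almost every $\kappa$. By Kronecker's lemma, for almost every $\kappa$ part (i) holds for a set of $n$ of density one.

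Near the bottom of the gap $D>0$, and near the top $D<0$. With elliptic modulus $\zeta\in(0,1)$ and $L=K(\zeta)/\pi$, Eq. (4) has the respective solutions

$$V_B=\sqrt2L\operatorname{dn}(L\theta,\zeta),\qquad \tilde c=0,\quad\tilde\mu=(2-\zeta^2)L^2,$$

$$V_D=\sqrt2\zeta L\,e^{i\theta/2}\operatorname{sn}(L\theta,\zeta),\qquad \tilde c=-1,\quad\tilde\mu=\tfrac14-(1+\zeta^2)L^2.$$

They have one peak and one dip per lap, respectively. As $\zeta\to1$ they approach the sech and tanh solitons of Ref. [7], and the peak or dip occupies an arbitrarily small fraction of the boundary.

Both are nondegenerate for every $\zeta$. After the factor $e^{i\theta/2}$ is removed in the dark case, the imaginary and real parts of a perturbation obey Lamé equations of degrees 1 and 2. These have the solutions dn and sn·cn in the bright case, and sn and cn·dn in the dark case. All four are Lamé polynomials, whose periodic or antiperiodic eigenvalues are simple [16]. The theorem thus gives exact bright and dark edge solitons.

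The proof has four steps.

1. Each junction transmits with a pure phase. The edge eigenvalues therefore form an almost uniform ladder, as in Halperin's picture of a Hall edge [17].
2. The term $\bar\psi^3$ breaks spin conservation but preserves the symmetry $\psi\mapsto i\psi$. Combining this symmetry with a time shift keeps the counter-propagating wave off resonance. We obtain a solution up to an error $e^{-\mathrm{const}\sqrt P}$.
3. We avoid resonances with the remaining modes by excluding parameters, following Craig and Wayne [18]. Four-wave mixing couples resonances that move in opposite directions with $\kappa$, so eigenvalue monotonicity is unavailable. We use subharmonicity of a determinant, an idea familiar from Bourgain's work [19]. The key estimate is that the logarithm of this determinant is only $O(\log^2P)$ on average, although there may be $P^2$ modes, because the soliton is confined to the boundary.
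4. We select the carrier phase variationally, as in Moser's construction of periodic orbits [20].

In summary, corners, defects and discreteness need not drain an edge soliton in a finite mechanical TI. The theorem concerns large samples and gives no numerical value for $P_0$. It does not assert that the orbits are stable, and it does not cover rogue-wave envelopes. Whether the exceptional set in (i) can be removed remains open.

---

# Supplementary Material

The four sections below carry out the four steps. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on the sample, and $o(1)$ refers to $P\to\infty$ uniformly over $R$-samples. For vectors on a sample we use the norm

$$|y|_*=\|y\|_2+\epsilon^{-1/2}\|y\|_\infty .$$

## EDGE SPECTRUM OF A FINITE SAMPLE

List all eigenvalues $E_m$ of $H$ in increasing order, with $E_0$ nearest to $E_*$, and let $u_m$ be orthonormal eigenvectors. There are $O(P^2)$ of them, and $\phi=\sqrt P\,u_0$.

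**Lemma 1.** *There is a fixed interval $I$ about $E_*$ in which the eigenvalues are simple, have spacings $\asymp\epsilon$, and have $|u_m|_*\lesssim1$. For some $e_1=E'(k_0)+o(1)$,*

$$E_n-E_0=e_1\epsilon n+\left(\tfrac12E''(k_0)+o(1)\right)\epsilon^2n^2\quad\text{uniformly for }|n|\le\epsilon^{-1/2}.\tag{S1}$$

*With suitable phases, for each fixed $n$,*

$$|u_n-e^{in\theta}u_0|_*\to0,\qquad P\|u_0\|_4^4\to\|w\|_4^4.\tag{S2}$$

*Proof.* **Straight edge.** The ansatz (2) gives

$$-w_{r+1}-w_{r-1}-2\cos(k+2\pi r/3)w_r=Ew_r,\qquad w_0=0,$$

which we solve as in Ref. [21]. The transfer matrix over three sites has trace $-E^3+6E-2\cos3k$. Hence the bulk spectrum is $\{|E^3-6E|\le4\}$, and $\|H\|\le1+\sqrt3$ on every sample.

A decaying solution is a Floquet solution, so $w_3=0$. This leaves a $2\times2$ eigenvalue problem, with

$$E=\cos k\mp\sqrt{1+3\sin^2k},\qquad -w_4/w_1=\sqrt3\sin k\pm\sqrt{1+3\sin^2k}.$$

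Decay requires $\pm\sin k<0$. Only the part $-\pi/2<k<0$ of the first branch meets the lower gap, and there $E'>0$. Translations and quarter turns preserve the flux, so all straight edges are gauge equivalent to this one.

Let $E$ lie in a small complex neighborhood of $E_*$. In a strip $|\operatorname{Im}k|\le\eta$, the resolvent of the half-line problem has a single simple pole $k(E)$. On the boundary of the strip it decays exponentially in $|r-r'|$, by the Combes–Thomas estimate. Integrate along $\operatorname{Im}k=-\eta$, and move the contour to $\operatorname{Im}k=\eta$ when $s\ge s'$. This gives a half-plane Green function

$$G(z,z')=\frac{i}{E'(k)}1_{s\ge s'}W(z)\widetilde W(z')+O(e^{-\eta|z-z'|}),\tag{S3}$$

where $\widetilde W$ is the analytic continuation of $\overline W$ from real $E$. Here and below $\eta>0$ may decrease from line to line.

Equation (S3) has the following local consequence.

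**(L)** *If $(H-E)u=0$ and $|u|\le1$ on a half-disc of radius $d$ centered on the edge, then $u=aW+O(e^{-\eta d})$ on the concentric half-disc of radius $d/2$, for some constant $a$. On a full disc in the bulk, $u=O(e^{-\eta d})$ at the center.*

To see this, cut $u$ off at the arc and apply $G$ to the resulting source. Source points with $r'\ge d/4$ contribute exponentially little. The others lie entirely upstream or downstream of the smaller half-disc, so they contribute a constant multiple of $W$, up to the error in Eq. (S3). The bulk statement follows in the same way from the decay of the bulk resolvent.

**Junctions.** Put the marked point at the origin. Let $W_-$ and $W_+$ be the edge waves on the incoming and outgoing arms, and let $1_\mp$ be the indicators of narrow cones about those arms. Fix $0<\beta\ll\eta$.

Apply (L) on discs of radius proportional to $|z|$. The constants $a$ on overlapping half-discs differ exponentially little, so they converge along each arm. Thus every solution of $(H-E)u=0$ with growth $O(e^{2\beta|z|})$ has the form

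$$u=a_-1_-W_-+a_+1_+W_++O(e^{-\eta|z|}).\tag{S4}$$

For real $E$ the wave $aW$ carries the current $E'(k)|a|^2$. Conservation of current across a large square gives $|a_+|=|a_-|$.

The arms are collinear or perpendicular. Hence there is a linear function $\xi(z)$, with $|\xi|\le\sqrt2|z|$, that increases at unit rate along both arms in the direction of travel. Put $H_\beta=e^{-\beta\xi}He^{\beta\xi}$.

By Eq. (S3), $H_\beta-E$ is invertible on each of the two half-planes, and it is also invertible on the plane. Patch these inverses with a partition of unity that is homogeneous of degree zero at infinity. The commutator errors decay at infinity and are compact. So $H_\beta-E_*$ is Fredholm on the junction, and so is its adjoint $H_{-\beta}-E_*$.

A null vector of either operator gives a solution (S4) with $a_-=0$ or $a_+=0$. Both coefficients then vanish, so the solution is in $\ell^2$, and it is zero because $k_0$ is regular. Therefore $H_\beta-E$ is invertible for $E$ near $E_*$. The function

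$$\varphi_E=1_-W_--e^{\beta\xi}(H_\beta-E)^{-1}e^{-\beta\xi}(H-E)1_-W_-$$

is a solution of the form (S4), analytic in $E$, with $a_-=1$ and $a_+=e^{i\Theta(E)}$. The phase $\Theta$ is analytic, and real for real $E$. This is a lattice counterpart of the reflectionless states of Ref. [4], whose construction also uses weighted resolvents and current conservation.

Property (L) extends to junctions. Let $E$ be real, and let $u$ be a solution bounded by 1 on $|z|\le d$. Choose $a$ so that $u-a\varphi_E$ is exponentially small where the circle $|z|=d/2$ crosses the incoming arm. Cut $u-a\varphi_E$ off at that circle. The resulting source is $O(e^{-\eta d})$ except near the outgoing arm, where $\xi\ge d/4$. Inverting $H_\beta-E$ gives

$$|u(z)-a\varphi_E(z)|\lesssim d\,e^{\beta\xi(z)-\beta d/4},$$

which is exponentially small in $d$ for $|z|\le d/10$.

**The sample.** For fixed $R$ there are finitely many types of junction, so one interval $I$ serves for all of them. For $E\in I$, start with $W$ at the middle of a segment. Continue it through each marked point by $\varphi_E$, and cut it off at distance $\ell/10$ from the polygon.

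The resulting vector $Y_E$ solves $(H-E)Y_E=O(P^{-\infty})$ except at the starting line, where it returns multiplied by $e^{i\Phi(E)}$. Here $O(P^{-\infty})$ means smaller than every power of $1/P$, and

$$\Phi(E)=Pk(E)+\sum_i\Theta_i(E)+\text{const}.$$

The sum has at most $P/\ell$ terms. Hence $\Phi/P=k(E)+\text{const}+o(1)$ in $C^3(I)$, and

$$\|Y_E\|_2^2=P(1+o(1)),\qquad \|Y_E\|_4^4=P\left(\|w\|_4^4+o(1)\right),$$

with $w$ taken at energy $E$.

Each root of $\Phi(E)\in2\pi\mathbb Z$ gives an approximate eigenvector, and therefore an eigenvalue within $O(P^{-\infty})$. Conversely, let $u$ be a normalized eigenvector with eigenvalue $E\in I$. Apply (L) and its junction version on overlapping discs of radius $\asymp\ell$. This gives

$$u=aY_E+O(P^{-\infty}),\qquad a\left(e^{i\Phi(E)}-1\right)=O(P^{-\infty}),\qquad |a|\asymp P^{-1/2}.$$

So $E$ is close to a root, and two orthogonal eigenvectors cannot belong to the same root. After shrinking $I$ slightly, the eigenvalues and roots correspond one to one. The spacing, the bound on $|u_m|_*$, and Eq. (S1) follow, the last by Taylor expansion of the inverse function of $\Phi/P$.

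Finally, write $Y_E(z)=e^{i\Phi(z,E)}y_E(z)$, where $\Phi(z,E)$ is $k(E)S(z)$ plus the phases $\Theta_i$ already passed. By Eq. (S4) and analyticity, $y_E$ and $\partial_Ey_E$ are bounded and decay exponentially away from the polygon. Also,

$$\partial_E\Phi(z,E)=k'(E)S(z)+o(P).$$

Equation (S1) then gives $\Phi(z,E_n)-\Phi(z,E_0)=n\theta(z)+o(1)$ uniformly in $z$. This proves Eq. (S2). ∎

## CONSTRUCTION OF THE ENVELOPE

Fix $\kappa_0\in\mathcal K$ and evaluate $\alpha_0$, $D$ and $\Lambda$ there. All estimates will be uniform in $\kappa_0$. With $U=\Lambda V$, $\mu=D\tilde\mu$ and $c_0=D\tilde c$,

$$-DU''-ic_0U'+\mu U=g|U|^2U.\tag{S5}$$

Let $q$ be a positive integer, chosen below, and let $\Gamma=q^{-1}(\mathbb Z+\frac14)$. For $\rho\in\Gamma$ we parametrize the frequencies and $\kappa$ by a number $c$ near $c_0$:

$$\omega^2=\tfrac12\rho(e_1\epsilon-\epsilon^2c),\qquad \nu=\omega/\rho,\qquad \kappa(c)=\omega^2-E_0+\epsilon^2\mu.\tag{S6}$$

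Choose $\rho$ to bring $\kappa(c_0)$ as close as possible to $\kappa_0$. Then

$$\epsilon\rho=\frac{2\alpha_0^2}{E'(k_0)}+o(1),\qquad |\kappa(c_0)-\kappa_0|\lesssim\frac\epsilon q,\qquad \left|\frac{d\kappa}{dc}\right|\asymp\epsilon.\tag{S7}$$

These relations give the formulas for $\omega$ and $\nu$ in the theorem.

We seek

$$\psi(t)=\epsilon^{1/2}v(\nu t),\qquad v(\tau)=\sum_{p\in\Gamma}v_pe^{-ip\tau}.$$

Such functions satisfy $v(\tau+2\pi q)=-iv(\tau)$ and are therefore periodic. The nonlinearity preserves this class, because $\Gamma$ is closed under $p_1+p_2-p_3$ and $-p_1-p_2-p_3$. Equation (1) becomes

$$Av=F(v),\qquad F(v)=\frac{3|v|^2v+\bar v^3}{4\epsilon}.\tag{S8}$$

The operator $A$ acts on $u_me^{-ip\tau}$ as multiplication by

$$A_{pm}=\frac{\kappa+E_m-\nu^2p^2}{\epsilon^2}=\mu+cb_p+\frac{E_m-E_0-e_1\epsilon b_p}{\epsilon^2},\qquad b_p=\frac{p^2-\rho^2}{2\rho}.\tag{S9}$$

We treat all function spaces as real spaces, and complexify them when $c$ is complex.

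Let $N=\gamma_0\epsilon^{-1/2}$, with $\gamma_0>0$ small depending on $q$. We divide $\Gamma$ into three zones and estimate $A$ for $|c-c_0|\le1$.

**Far zone:** $\big||p|-\rho\big|\ge\frac34\rho$. Here $p^2/\rho^2\le\frac1{16}$ or $p^2/\rho^2\ge\frac{49}{16}$. On the other hand, $\kappa_0\ge3+\sqrt3$ and $|E_m|\le1+\sqrt3$ give $(\kappa_0+E_m)/\alpha_0^2\in[0.29,2.74]$. Hence

$$|A_{pm}|\gtrsim\rho^2+p^2.\tag{S10}$$

**Near zone:** $|p|=\rho+x$ with $|x|\le N$. We call the pairs $(p,m)=(\rho+n,n)$, with $n$ an integer, the *envelope modes*. Since $D=\frac12E''-E'^2/(4\alpha_0^2)$, Eqs. (S1) and (S7) give

$$A_{\rho+n,n}=\mu+cn+(D+o(1))n^2.\tag{S11}$$

For $p>0$ we have $x\in q^{-1}\mathbb Z$, while for $p<0$ we have $x\in q^{-1}(\mathbb Z+\frac12)$. So every other pair in this zone has $|m-x|\ge1/(2q)$. For $|m|\le2N$, Eq. (S1) gives $A_{pm}=e_1(m-x)/\epsilon+O(N^2)$. Thus, for small $\gamma_0$,

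$$|A_{pm}|\gtrsim1/(q\epsilon)\qquad\text{off the envelope modes}.\tag{S12}$$

For $|m|>2N$ the same bound follows from the ordering of the $E_m$.

**Middle zone:** all remaining $p$. Here $N/2\le|b_p|\lesssim1/\epsilon$, and $A_{pm}$ may vanish.

Let $\Pi$ be the projection onto the near and far zones. The function $U$ is analytic. Choose $\lambda>0$ smaller than the width of its strip of analyticity, and define

$$\|v\|^2=\sum_p\|v_p\|_2^2,\qquad \|v\|_\lambda=\sum_pe^{\lambda\operatorname{dist}(p,\,\rho(1+4\mathbb Z))}|v_p|_*.$$

We write $\|\cdot\|_0$ for the second norm without the weight, and $\langle\cdot,\cdot\rangle$ for the real inner product of $\|\cdot\|$.

Pointwise products satisfy $|y_1y_2y_3|_*\le\epsilon|y_1|_*|y_2|_*|y_3|_*$. The weight is submultiplicative under both cubic combinations of frequencies. Hence $F$ is a uniformly bounded cubic map in $\|\cdot\|_\lambda$ and in $\|\cdot\|_0$, and $\|F'(v)\|\lesssim\|v\|_0^2$.

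Identify a sequence $(Z_n)_{|n|\le N}$ with $\sqrt{2\pi}\sum_nZ_nu_ne^{-i(\rho+n)\tau}$. Let $v^0$ correspond to the Fourier coefficients of $U$. By Eq. (S2) and dominated convergence,

$$\sup_t\left|\epsilon^{1/2}v^0(\nu t)-\epsilon U(\theta-\nu t)\phi e^{-i\omega t}\right|_*=o(\epsilon^{1/2}).\tag{S13}$$

Let $Q$ be the orthogonal projection onto the real span of $iv^0$ and $(\partial_\tau+i\rho)v^0$. We add $Qv$ to Eq. (S8) to remove its approximate kernel. The last section shows that this term can be made to vanish.

**Lemma 2.** *For every sufficiently small $r_*>0$, with a threshold independent of $q$, and for large $P$, the equation*

$$\Pi\big(Av+Qv-F(v)\big)=0,\qquad v=\Pi v,$$

*has a solution $v_c$ that is analytic in $|c-c_0|\le4r_*$ and lies in the real space for real $c$. It satisfies $\|v_c-v^0\|_\lambda\lesssim r_*+o(1)$, with an implied constant independent of $q$. For $\mathcal L=A+Q-F'(v_c)$, the block $\Pi\mathcal L\Pi$ has a uniformly bounded inverse in $\|\cdot\|$. Moreover,*

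$$\|Av_c+Qv_c-F(v_c)\|_0\lesssim e^{-\lambda N}.\tag{S14}$$

*Proof.* Multiply the envelope equations by $(1+n^2)^{-1}$ and the other equations by $A^{-1}$. By Eqs. (S10) and (S12), the latter multiplier has norm $O(q\epsilon^{1/2})$ in both $\|\cdot\|_\lambda$ and $\|\cdot\|$. The resulting map is analytic, and on bounded sets its derivatives are bounded independently of $q$ and of large $P$.

On envelope sequences, the envelope component of $F$ is

$$\frac34\sum_{n_1+n_2-n_3=n}\Big(P\sum_zu_{n_1}u_{n_2}\bar u_{n_3}\bar u_n\Big)Z_{n_1}Z_{n_2}\bar Z_{n_3}.$$

By Lemma 1, the coefficient in parentheses is uniformly bounded and tends to $\|w\|_4^4$ for fixed indices. Together with Eqs. (S5) and (S11), this shows that the map is $o(1)$ at $(v^0,c_0)$.

Up to $o(1)$, its derivative there is block triangular with a bounded off-diagonal block. One diagonal block is the identity. The other is the truncation to $|n|\le N$ of

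$$(1+n^2)^{-1}(\mathcal L_\infty+Q_\infty),$$

where $\mathcal L_\infty$ is the linearization of Eq. (S5) and $Q_\infty$ projects onto the span of $iU$ and $U'$. The convergence holds in operator norm, for both norms. Indeed, the factor $(1+n^2)^{-1}$ controls large $n$, and the Fourier coefficients of $U$ decay exponentially.

The limiting operator is $D$ times the identity plus a compact operator. It is injective because $\mathcal L_\infty$ is self-adjoint and, by nondegeneracy, its kernel is the range of $Q_\infty$. So it and its large truncations are uniformly invertible. The implicit function theorem gives $v_c$, and a Neumann series gives the bound on $(\Pi\mathcal L\Pi)^{-1}$.

The residual in Eq. (S14) is $-(1-\Pi)F(v_c)$. It is supported in the middle zone, where the weight exceeds $e^{\lambda N}$. ∎

We now fix $r_*$ small, in particular compared with $\delta$, and then fix $q\gg1/r_*$. From here on, constants may depend on both. By Eq. (S7), the image of $[c_0-r_*,c_0+r_*]$ under $\kappa(c)$ contains an interval of length $\asymp\epsilon$ centered at $\kappa_0$. Hence $O(1/\epsilon)$ choices of $\kappa_0$ cover $\mathcal K$.

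## RESONANCES WITH THE BULK

**Lemma 3.** *For all $c\in[c_0-r_*,c_0+r_*]$ outside a set of measure $O(P^{-1/2}\log^2P)$,*

$$\|\mathcal L^{-1}\|\le e^{\lambda N/4}.\tag{S15}$$

*Proof.* **Reduction to the middle zone.** Expand $v_c=\sum_l(c-c_0)^lv^{(l)}$ and put

$$\chi(z)=\epsilon^{-1/2}\sum_{l,p}(3r_*)^l\,|v_p^{(l)}(z)|.$$

Cauchy's estimates give $\|\chi\|_\infty\lesssim1$ and $\|\chi\|_2^2\lesssim1/\epsilon$. The numbers $a_m=\|\chi u_m\|_2^2$ therefore satisfy

$$a_m\lesssim1,\qquad \sum_ma_m=\|\chi\|_2^2\lesssim1/\epsilon.\tag{S16}$$

The sum is of the order of the perimeter, even when the number of modes is of order $P^2$.

For $|c-c_0|\le3r_*$, the operator $F'(v_c)$ acts at each site and time as a $2\times2$ matrix of size $O(\chi(z)^2)$. Multiplication by $\chi$ commutes with $\Pi$. By Lemma 2, the Schur complement of $\Pi\mathcal L\Pi$ in $\mathcal L$ is therefore a finite matrix on the middle zone of the form

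$$A-\chi M(c)\chi,$$

with $M$ analytic and uniformly bounded. It suffices to bound its inverse,

$$(A-\chi M\chi)^{-1}=A^{-1}+A^{-1}\chi(1-X)^{-1}M\chi A^{-1},\qquad X=M\chi A^{-1}\chi.\tag{S17}$$

For the rest of this proof, $p$ lies in the middle zone. By Eq. (S9), $A_{pm}=b_p(c-c_{pm})$ with $c_{pm}$ real. There are $O(P^3)$ pairs $(p,m)$, so $\|A^{-1}\|\le P^4$ outside a set of real $c$ of measure $O(1/P)$.

**A determinant bound.** The matrix $X$ is a sum over $(p,m)$ of terms of rank at most two and norm $O(a_m/|A_{pm}|)$. We use the Rotfel'd–Seiler–Simon inequality [22],

$$\det(1+|X_1+X_2|)\le\det(1+|X_1|)\det(1+|X_2|),\qquad |X|=(X^*X)^{1/2}.$$

It gives

$$\log\det(1+|X|)\le\Psi(c):=2\sum_{p,m}\log\left(1+\frac{Ca_m}{|A_{pm}(c)|}\right).$$

Put $\Delta=\det(1-X)$. Each singular value of $1-X$ is at most 1 plus the corresponding singular value of $X$. The product of all singular values of $1-X$ is $|\Delta|$, and the product of all but the smallest is $|\Delta|\,\|(1-X)^{-1}\|$. Both products are thus at most $e^\Psi$, and

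$$\log^+\|(1-X)^{-1}\|\le\Psi-\log|\Delta|.\tag{S18}$$

**The average of $\Psi$.** Let $\mathcal D$ be the half-disc $|c-c_0|<2r_*$, $\operatorname{Im}c>0$. Call $(p,m)$ *close* if $|A_{pm}(c_0)|\le C_0/\epsilon$. Since $|b_p|\lesssim1/\epsilon$, we can choose $C_0$ so that all other pairs satisfy $|A_{pm}(c)|\ge\frac12|A_{pm}(c_0)|$ on $\overline{\mathcal D}$.

For fixed $m$ and a fixed sign of $p$, the numbers $A_{pm}(c_0)$ are monotone in $p$ and separated by $\gtrsim1/\epsilon$. So each $m$ belongs to $O(1)$ close pairs, and its other pairs satisfy $\sum_p|A_{pm}(c)|^{-1}\lesssim\epsilon\log P$. By Eq. (S16),

$$\sum_{\text{not close}}\frac{a_m}{|A_{pm}(c)|}\lesssim\log P\qquad\text{on }\overline{\mathcal D}.\tag{S19}$$

For a close pair, Eq. (S9) and $|b_p|\ge1$ imply $|b_p|\gtrsim1+|E_m-E_0|/\epsilon$. Put $t_{pm}=a_m/|b_p|$. Lemma 1 and Eq. (S16) give

$$\sum_{\text{close}}t_{pm}\lesssim\sum_{E_m\in I}\frac1{1+|m|}+\epsilon\sum_{E_m\notin I}a_m\lesssim\log P.\tag{S20}$$

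A close pair contributes $O\big(t_{pm}\log(2+1/t_{pm})\big)$ to the integral of $\Psi$ over $\partial\mathcal D$. For $t_{pm}\ge P^{-3}$ the logarithm is $O(\log P)$. The other close pairs number $O(P^2)$ and contribute $o(1)$ in total. Hence

$$\int_{\partial\mathcal D}\Psi\,|dc|\lesssim\log^2P.\tag{S21}$$

**The average of $\log|\Delta|$.** At $c_*=c_0+ir_*$ we have $|A_{pm}|\ge r_*|b_p|\gtrsim N$, so $\|X(c_*)\|\le\frac12$ for large $P$. By Eqs. (S19) and (S20), the trace norm of $X(c_*)$ is $O(\log P)$. Therefore $\log|\Delta(c_*)|\ge-C\log P$.

The function $\Delta$ is meromorphic near $\overline{\mathcal D}$, and all its poles are real. So $\log|\Delta|$ is subharmonic in $\mathcal D$, with only logarithmic singularities on the boundary. If $\varpi$ is the harmonic measure of $\mathcal D$ at $c_*$, then

$$\int_{\partial\mathcal D}\log|\Delta|\,d\varpi\ge\log|\Delta(c_*)|\ge-C\log P.$$

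The density of $\varpi$ is bounded above on $\partial\mathcal D$ and bounded below on $[c_0-r_*,c_0+r_*]$. Integrating Eq. (S18) against $\varpi$ and using Eq. (S21), we obtain

$$\int_{c_0-r_*}^{c_0+r_*}\log^+\|(1-X)^{-1}\|\,dc\lesssim\log^2P.$$

By Markov's inequality, $\|(1-X)^{-1}\|\le e^{\lambda N/5}$ outside a set of measure $O(N^{-1}\log^2P)$. Since $N\asymp\sqrt P$, Eq. (S17) now gives Eq. (S15). ∎

## THE EXACT SOLITON

Fix a real $c$ satisfying Eq. (S15). We still have to correct the residual (S14) and remove the term $Qv$. Time translation is a symmetry and removes one component of $Qv$. Phase rotation is not a symmetry, so we solve the problem for every phase and then choose one.

**Varying the phase.** Let $j(p)$ be the odd integer nearest to $p/\rho$, and call $|p-j(p)\rho|$ the *offset* of $p$. The offset is at most the distance appearing in the weight of $\|\cdot\|_\lambda$. Define

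$$(T_\vartheta v)_p=e^{ij(p)\vartheta}v_p,\qquad F_\vartheta(v)=T_{-\vartheta}F(T_\vartheta v).$$

The map $T_\vartheta$ commutes with $A$ and preserves all our norms. Each monomial of $F_\vartheta$ is the corresponding monomial of $F$ times $1$ or $e^{\pm2i\vartheta}$. The factor is 1 whenever the offsets of its three inputs sum to less than $\rho$. Consequently,

$$\|F_\vartheta(v_c)-F(v_c)\|_0+\|\partial_\vartheta F_\vartheta(v_c)\|_0\lesssim e^{-\lambda\rho}.\tag{S22}$$

We claim that $\mathcal L_\vartheta=A+Q-F_\vartheta'(v_c)$ satisfies $\|\mathcal L_\vartheta^{-1}\|\lesssim e^{\lambda N/4}$ for every $\vartheta$. Let $A_{\rm far}^{-1}$ be the inverse of $A$ on the far zone, extended by zero. It has norm $O(\epsilon^2)$ by Eq. (S10). Eliminating the far zone leaves the compression to the other two zones of

$$A+Q-\sum_{l\ge0}F_\vartheta'(v_c)\left[A_{\rm far}^{-1}F_\vartheta'(v_c)\right]^l.$$

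Expand this series in the Fourier coefficients of $v_c$. The input frequency has offset below $\frac34\rho$. A term is therefore independent of $\vartheta$ unless the offsets of its factors from $v_c$ sum to at least $\rho/4$. Such terms have total norm at most

$$e^{-\lambda\rho/4}\sum_{l\ge0}\epsilon^{2l}\left(C\|v_c\|_\lambda^2\right)^{l+1}\lesssim e^{-\lambda\rho/4}.$$

At $\vartheta=0$, the inverse of this Schur complement is a block of $\mathcal L^{-1}$ and obeys Eq. (S15). Since $\rho\gg N$, the claim follows.

Equation (S10) and the Cauchy–Schwarz inequality give $\|y\|_0\lesssim P(\|y\|+\|Ay\|)$. So $\mathcal L_\vartheta^{-1}$ has norm $O(Pe^{\lambda N/4})$ in $\|\cdot\|_0$. By Eqs. (S14) and (S22), the map

$$v\mapsto v-\mathcal L_\vartheta^{-1}\big(Av+Qv-F_\vartheta(v)\big)$$

is a contraction of the ball $\|v-v_c\|_0\le e^{-\lambda N/2}$. Its fixed point $v(\vartheta)$ solves

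$$Av+Qv=F_\vartheta(v)\tag{S23}$$

and is smooth and $2\pi$-periodic in $\vartheta$. It is $C^2$ in $\tau$ by Eq. (S10).

**Choosing the phase.** Let

$$J_\vartheta(v)=\tfrac12\langle Av,v\rangle-\tfrac14\langle F_\vartheta(v),v\rangle=J_0(T_\vartheta v).$$

Here $J_0$ is, up to a constant factor, the action of Eq. (1), and $\nabla J_\vartheta=Av-F_\vartheta(v)$. Equation (S23) says that $v(\vartheta)$ is a critical point of $J_\vartheta+\frac12\|Qv\|^2$. Choose $\vartheta$ at which the corresponding critical value is largest, and write $v=v(\vartheta)$.

The generator of $T_\vartheta$ equals $i$ on the envelope modes, which contain the range of $Q$. Stationarity in $\vartheta$ therefore gives

$$0=(\partial_\vartheta J_\vartheta)(v)=-\langle Qv,iv\rangle.$$

Invariance of $J_\vartheta$ under time translation gives $\langle Qv,\partial_\tau v\rangle=0$.

Thus $Qv$ is orthogonal to $Q(iv)$ and to $Q(\partial_\tau+i\rho)v$. The operator $Q(\partial_\tau+i\rho)$ is uniformly bounded because $U$ is smooth. Hence these two vectors differ by $O(r_*)+o(1)$ from $iv^0$ and $(\partial_\tau+i\rho)v^0$, with constants independent of $q$ and $r_*$. For small $r_*$ they span the range of $Q$, and so $Qv=0$.

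**Proof of part (i).** The function $T_\vartheta v$ now solves Eq. (S8) exactly, and

$$\|T_\vartheta v-e^{i\vartheta}v^0\|_0\lesssim r_*+o(1).$$

The time shift $\tau\mapsto\tau+\vartheta/\rho$ removes the factor $e^{i\vartheta}$ at a cost $O(\epsilon)$. Replacing $\Lambda(\kappa_0)$ by $\Lambda(\kappa)$ also costs $O(\epsilon)$. Equation (S13) then gives Eq. (5) for all $t$.

By Lemma 3 and Eq. (S7), each of the $O(1/\epsilon)$ intervals covering $\mathcal K$ loses a set of measure $O(\epsilon P^{-1/2}\log^2P)$. Summing over these intervals gives the stated bound. ∎

**Proof of part (ii).** Take any real $c$ with $|c-c_0|\le r_*$. On the frequencies present in $v_c$, Lemma 2 gives $\nabla J_0(v_c)=-Qv_c$. Time translation and Eq. (S22) give

$$\langle Qv_c,\partial_\tau v_c\rangle=0,\qquad \langle Qv_c,iv_c\rangle=O(e^{-\lambda\rho}).$$

The spanning argument above yields $\|Qv_c\|\lesssim\rho e^{-\lambda\rho}$. By Eq. (S14), $\epsilon^{1/2}v_c(\nu t)$ therefore solves Eq. (1) with an error $O(e^{-\lambda N})$ in $\ell^2$, uniformly in $t$. Its amplitude is $O(\epsilon)$.

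We finish with the usual energy estimate for cubic equations [23]. Let $y$ be the difference between this function and the exact solution with the same initial data, and put

$$\mathcal E^2=\|\dot y\|_2^2+\sum_z\bar y\,(\kappa+H)y.$$

Since $\kappa+H\ge2$, we have $|\dot{\mathcal E}|\lesssim\epsilon^2\mathcal E+e^{-\lambda N}$ as long as $\mathcal E\le\epsilon^2$. Gronwall's inequality gives

$$\mathcal E(t)\lesssim\epsilon^{-2}e^{C\epsilon^2|t|-\lambda N}.$$

This stays below $\epsilon^2$ for $|t|\le\lambda N/(2C\epsilon^2)$, a time of order $P^{5/2}$. Lemma 2 and Eq. (S13) give Eq. (5) on that interval. ∎
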